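\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Linear contribution of the spin dependent Pomeron to coherent vector
quarkonium production on a tensor polarized deuteron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin dependent Pomeron (SDP) flips the helicity of a nucleon at leading power in the
energy. At leading twist its ratio to the ordinary Pomeron is $\rho=\Delta E_g/(2MH_g)$, where
$\Delta$ is the momentum transfer and $M$ the nucleon mass. We show that in
$\gamma^{(*)}+p\to V+p$ a ratio $\rho$ common to all photon and meson polarizations cancels, at
linear order, from every asymmetry that does not analyze the recoil spin. This includes the
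double spin asymmetry proposed for discovering the SDP. We then derive the eikonal amplitudes
for $\gamma^{(*)}+d\to V+d$ to first order in $1/M$ and find an observable which is linear in
$\rho$. The principal axes of the tensor analyzing power are tilted by the angle
$A_{xz}/(A_{xx}-A_{zz})=\rho/2$, up to terms quadratic in the deuteron $D$ wave, which we give
in closed form. The relation holds for any radial wave functions. It holds for an arbitrary SDP
in single scattering, and to all orders in multiple scattering when the SDP is a displacement
of the nucleon profile. It needs no phase difference and no beam polarization, and it survives
for real photons, at leading twist and for static heavy quarks. For $|E_g/H_g|\sim0.1$ we
estimate an SDP contribution to $A_{xz}$ of about $5\%$ at a momentum transfer where its
contribution to the proton cross section is $0.1\%$.
\end{abstract}

\maketitle

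\section{Introduction}

Eikonal gluon exchange conserves the helicity of each parton. It need not conserve the helicity
of a nucleon, because at non-zero momentum transfer it can change the orbital motion of the
partons. The $C$-even helicity flip amplitude is called the spin dependent Pomeron
(SDP)~\cite{BHSW,HHPZ}. In the collinear limit it reduces to the gluon GPD $E_g$, which enters
Ji's spin sum rule and is almost unconstrained by data. Hatta and Zhou~\cite{HZ} showed that
$E_g$ grows at small $x$ like $H_g$, and that the ratio $E_g/H_g$ tends to a constant. The
relation of the SDP to the full set of small-$x$ GTMDs is given in ref.~\cite{BHSV}.

Beni\'c and Dumitru~\cite{BD} derived the SDP amplitudes for exclusive production of a vector
meson (VM) on a proton. The unpolarized cross section contains the square of the flip to
non-flip ratio $\rho$, and their quark model gives values of $\rho$ of several percent. An
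observable linear in $\rho$ is therefore desirable. The single spin asymmetry~\cite{KKMZ} needs
a phase between the flip and non-flip amplitudes, and this phase is absent from the eikonal
amplitudes. Ref.~\cite{BD} proposed instead a double spin asymmetry, with a longitudinally
polarized electron and a transversely polarized proton. The lack of a phase is an old problem
for the soft Pomeron as well. There it is overcome through interference with photon
exchange~\cite{KZ,BKLST}, but charge conjugation forbids single photon exchange in $\gamma\to V$.

We show below that the double spin asymmetry is insensitive to the overall size of $\rho$. In
particular it does not see the constant found in ref.~\cite{HZ}. Our main result is that a
deuteron target removes this obstruction. The quadrupole deformation of the deuteron analyzes
the spin rotation which the SDP produces, and the tensor analyzing powers obey
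\be
\frac{A_{xz}}{A_{xx}-A_{zz}}=\frac{\rho}{2}+(\text{terms quadratic in the $D$ wave})\,.
\label{eq:intro}
\ee
Numerator and denominator are both generated by $S$--$D$ interference, whose strength cancels
in the ratio. The precise statements are eqs.~\eqref{eq:general} and \eqref{eq:main}.

Polarized deuterons have a long history in diffraction~\cite{FG}. Tensor asymmetries in
coherent VM production were computed with spin independent nucleon amplitudes in
ref.~\cite{FKMPSS}. At small $x$ they were computed in ref.~\cite{MSSSZ}, where the target
polarization is not allowed to change and only even azimuthal harmonics occur. Cano and
Pire~\cite{CP} included the quark GPD $E$ in a light-front convolution for the deuteron GPDs of
ref.~\cite{BCDP}. They noted that it flips the deuteron helicity without help from the $D$ wave,
but found it negligible for the observables they studied. Our mechanism is the analogue of the
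magnetic--quadrupole interference in the observable $t_{21}$ of elastic $ed$
scattering~\cite{ACG,GG}. Spin-orbit amplitudes also enter Glauber calculations of tensor
observables in $pd$ scattering~\cite{ABJ,PK}. To our knowledge, eq.~\eqref{eq:intro}, its
stability under multiple scattering and its use for $E_g$ are new.

Sec.~\ref{sec:N} treats the nucleon and Sec.~\ref{sec:d} sets up the deuteron amplitudes. We
evaluate them for the spin independent Pomeron in Sec.~\ref{sec:sip} and for the SDP in
Sec.~\ref{sec:sdp}. Sec.~\ref{sec:est} estimates the size of the effect, and
Sec.~\ref{sec:conc} gives a summary. The appendices contain the light-front expansion and two
checks.

\section{The $\gamma^{(*)}+N\to V+N$ amplitudes}
\label{sec:N}

The target moves along $\bm e_z$ and the photon along $-\bm e_z$. The target receives the
transverse momentum $\bm q=\Delta\,\bm e_x$. We use linear polarizations $\mu,\nu\in\{x,y,L\}$
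for the photon and the VM, and call the pair $(\nu\mu)$ a channel. As a matrix in the
light-front helicity of the nucleon, the eikonal amplitude is~\cite{BD}
\be
m_{\nu\mu}=2N_c\int\rmd^2\bm r\,\calA_{\nu\mu}(\bm r,\bm q)\,\hat\calP(\bm r,\bm q)\,,\qquad
\hat\calP=\calP-\rmi\,\bm\sigma\cdot\left[\bm e_z\times
\left(\cos\phi_r\,\hat{\bm r}\,\calP_S+\bm e_x\,\calP_S^\perp\right)\right].
\label{eq:m}
\ee
Here $\bm r$ is the dipole vector and $\phi_r$ its azimuth. The function $\calP$ is the spin
independent Pomeron, and $\calP_S$, $\calP^\perp_S$ are the SDPs. All three are real functions
of $r$, $\Delta$, $\cos^2\phi_r$ and the rapidity $Y$, and we keep all their Fourier harmonics.
The common sign of the SDPs depends on conventions. We choose helicity phases for which the
electromagnetic current $J^+$ has the matrix
$F_1-\rmi\bm\sigma\cdot(\bm e_z\times\bm q)F_2/2M$.

In this basis the $\gamma$--$V$ overlaps of ref.~\cite{BD} have the form
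\be
\begin{split}
&\calA_{ki}=\int\rmd z\,\cos(\bm\delta\cdot\bm r)\left[\delta_{ki}\calA_1+\hat r_k\hat r_i\calA_2\right],
\qquad \calA_{LL}=\int\rmd z\,\cos(\bm\delta\cdot\bm r)\,\calA_3\,,\\
&\calA_{Li},\ \calA_{iL}=\hat r_i\int\rmd z\,(z-\bar z)\sin(\bm\delta\cdot\bm r)\,\calA_{4,5}\,,
\end{split}
\label{eq:overlap}
\ee
where $i,k\in\{x,y\}$, the quark momentum fractions are $z$ and $\bar z=1-z$, and
$\bm\delta=(z-\bar z)\bm q/2$. We only need to know that the functions $\calA_n(r,z)$ are real.
The overlap is even under $r_y\to-r_y$ in the channels $xx,yy,LL,xL,Lx$ and odd in the other
four. Therefore
\be
m_{\nu\mu}=a_{\nu\mu}-\rmi\sigma_y\,\tilde a_{\nu\mu}\quad\text{(even channels)}\,,\qquad
m_{\nu\mu}=\rmi\sigma_x\,c_{\nu\mu}\quad\text{(odd channels)}\,.
\label{eq:channels}
\ee
The real numbers $a$, $\tilde a$ and $c$ follow from the integral in \eqref{eq:m} on replacing
$\hat\calP$ by $\calP$, by $\cos^2\phi_r\,\calP_S+\calP_S^\perp$ and by
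$\sin\phi_r\cos\phi_r\,\calP_S$, respectively. In an even channel we define
\be
\rho=\frac{\tilde a}{a}=\frac{\Delta}{2M}\,\kappa\,,\qquad
\omega=\frac{\partial\ln a}{\partial Y}\,.
\label{eq:rho}
\ee
At leading twist and zero skewness, $H_g$ and $E_g$ multiply the same spinor structures as
$F_1$ and $F_2$. In the dominant channels $\nu=\mu$ one then has $\kappa=E_g/H_g$.

Consider the substitution
\be
\calP_S^\perp(\bm r,\bm q)\to\calP_S^\perp(\bm r,\bm q)+\rho_0(\Delta)\,\calP(\bm r,\bm q)
\label{eq:shift}
\ee
with any real function $\rho_0$. It changes $E_g/H_g$ by $2M\rho_0/\Delta$. To first order in
the flip amplitudes, it multiplies every $m_{\nu\mu}$ from the left by the same unitary matrix
$\rme^{-\rmi\rho_0\sigma_y}$. If the recoil spin is summed over, cross sections depend only on
the products $m^\dagger_{\nu'\mu'}m_{\nu\mu}$, and these do not change. Hence \emph{no
polarization of the beam, the proton or the VM reveals $\rho_0$ at linear order}. BFKL evolution
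does not lift this degeneracy, since its kernel is linear and diagonal in $\bm q$.

The double spin asymmetry of ref.~\cite{BD} illustrates this. For two even channels, the spin
dependent part of $m^\dagger_{\nu\mu'}m_{\nu\mu}$ is
$\rmi\sigma_y(a_{\nu\mu}\tilde a_{\nu\mu'}-\tilde a_{\nu\mu}a_{\nu\mu'})$. For a proton spin
along $\bm e_y$ the asymmetry is thus proportional to
\be
\sum_{\nu=x,L}a_{\nu x}\,a_{\nu L}\left(\rho_{\nu L}-\rho_{\nu x}\right).
\label{eq:DSA}
\ee
Only differences of ratios appear. Each term also contains an $L\leftrightarrow T$ transition,
which by \eqref{eq:overlap} is of second order in $z-\bar z$ and vanishes for static quarks.
For a proton spin along $\bm e_x$ the asymmetry is built from products $a\,c$, which do not
contain $\calP_S^\perp$.

\section{The $\gamma^{(*)}+d\to V+d$ amplitudes}
\label{sec:d}

For a spin-1 target, the amplitude in each channel is a $3\times3$ matrix $T$. We use the
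Cartesian combinations of the light-front helicity states, in which
$(S_k)_{ij}=-\rmi\epsilon_{kij}$. For the incoming deuteron these are ordinary rest frame
polarization vectors. The beam is unpolarized, the lepton azimuth is averaged, and all final
polarizations are summed. The cross section is then determined by
\be
O=\sum T^\dagger T\,,\qquad A_{ij}=\delta_{ij}-\frac{3\,{\rm Re}\,O_{ij}}{{\rm tr}\,O}\,.
\ee
The sum runs over channels, weighted as in $\sigma_T+\epsilon\sigma_L$. The $A_{ij}$ are the
Cartesian tensor analyzing powers, with $A_{xz}=-\sqrt3\,T_{21}$. Parity gives $A_{xy}=A_{yz}=0$.

A deuteron with tensor polarization $P_{zz}$ along
$\bm s=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$ has the density matrix
$\frac13+\frac16P_{zz}(1-3\bm s\bm s^T)$. Taking its trace with $O$ gives
\be
\frac{\rmd\sigma}{\rmd\sigma_{\rm unpol}}=1+\frac{P_{zz}}{2}\left[
A_{zz}\frac{3\cos^2\theta-1}{2}+A_{xz}\sin2\theta\cos\phi
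+\frac{A_{xx}-A_{yy}}{2}\sin^2\theta\cos2\phi\right].
\label{eq:xsec}
\ee
A vector polarization can only add a $\sin\phi$ term. Since $A_{ij}$ is traceless, the three
coefficients in \eqref{eq:xsec} fix
\be
\vartheta\equiv\frac{A_{xz}}{A_{xx}-A_{zz}}=\frac{{\rm Re}\,O_{xz}}{O_{xx}-O_{zz}}\,,
\label{eq:tiltdef}
\ee
and $P_{zz}$ cancels from this ratio. When $\vartheta$ is small, it is the angle by which the
principal axes of $A_{ij}$ are turned about $\bm e_y$. We call it the tilt.

We describe the deuteron as a light-front bound state of two nucleons~\cite{CCKP}. Let
$\bm R=R\,\bm n$ be their separation. The rest frame wave function
$(u+wS_{12}/\sqrt8)/(\sqrt{4\pi}R)$ maps the deuteron polarization vector to a spin triplet
state. With $\Pi=\bm n\bm n^T$ the tensor operator is $S_{12}=2(1-3\Pi)$, so the wave function
is the real symmetric matrix
\be
U(\bm R)=\frac{1}{\sqrt{4\pi}R}\left[u(R)+\frac{w(R)}{\sqrt2}\,(1-3\Pi)\right].
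\label{eq:U}
\ee
The radial functions are arbitrary, with $\int\rmd R\,(u^2+w^2)=1$. The $D$-state probability
is $P_D=\int\rmd R\,w^2$.

Eikonal scattering preserves the transverse positions of the nucleons and their light-front
momentum fractions $\alpha$ and $1-\alpha$. Let $\Gamma(\bm b,\bm R_\perp,\alpha)$ be the
production amplitude on such a frozen pair, at impact parameter $\bm b$ from its midpoint. It
includes any amount of multiple scattering. We expand
\be
G(\bm R_\perp,\alpha)\equiv\int\rmd^2\bm b\,\rme^{\rmi\bm q\cdot\bm b}\,\Gamma
=f+(2\alpha-1)\,h+\bm\sigma_1\cdot\bm g_1+\bm\sigma_2\cdot\bm g_2+\dots\,,
\label{eq:G}
\ee
where $f$, $h$ and the helicity flip terms $\bm g_{1,2}$ are functions of $\bm R_\perp$.

We work to first order in $1/M$ at fixed $\Delta$, $\kappa$, $u$ and $w$. Nucleon velocities,
$\Delta/M$ and the flip amplitudes thus count as first order. There is no expansion in
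$r\Delta$ or in $R\Delta$. Appendix~\ref{app:LF} shows that to this order
\be
T=\int\rmd^3\bm R\;U\left[f+\frac1M\left(h-\frac{\rmi}{2}\Delta R_x f\right)p_z
+\bm S\cdot\bm g\right]U\,,
\label{eq:master}
\ee
with $p_z=-\rmi\,\partial/\partial R_z$ and $\bm g=\bm g_1+\bm g_2$. The second term describes
Fermi motion. It is of the same order as the SDP and must be kept.

\section{Spin-independent Pomeron exchange}
\label{sec:sip}

The first term of \eqref{eq:master} is the static amplitude
\be
F=\int\rmd^3\bm R\,f\,U^2\,,\qquad
U^2=\frac{1}{4\pi R^2}\left[u^2+w^2+\left(\sqrt2\,uw-\frac{w^2}{2}\right)(1-3\Pi)\right].
\label{eq:F}
\ee
The $xz$ and $yz$ entries of $U^2$ are odd in $R_z$, and $f$ does not depend on $R_z$. These
entries therefore vanish in $F$ and in $F^\dagger F$. Static nucleons without helicity flip
give $A_{xz}=0$, however strong the multiple scattering is.

In the Fermi motion term, the coefficient of $p_z$ is again independent of $R_z$. We write
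$U\partial_zU=\frac12\partial_zU^2+\frac12[U,\partial_zU]$, and the total derivative integrates
to zero. Only the part of $U$ proportional to $\Pi$ contributes to the commutator. From
$\partial_z\bm n=(\bm e_z-n_z\bm n)/R$ we get
\be
[U,\partial_zU]=D\,[\Pi,\partial_z\Pi]=\frac{D}{R}\left(\bm n\bm e_z^T-\bm e_z\bm n^T\right),
\qquad D(R)=\frac{9\,w^2}{8\pi R^2}\,.
\ee
The Fermi motion term is thus
\be
T_F=\frac{1}{2\rmi M}\int\rmd^3\bm R\,\frac{D}{R}\left(h-\frac{\rmi}{2}\Delta R_xf\right)
\left(\bm n\bm e_z^T-\bm e_z\bm n^T\right).
\label{eq:TF}
\ee
It contains no $u^2$ term and no $uw$ term. The tilt produced by the ordinary Pomeron therefore
comes entirely from the square of the $D$ wave.

\section{Spin-dependent Pomeron exchange, tilt of the analyzing power}
\label{sec:sdp}

Let $K=-\rmi S_y=\bm e_x\bm e_z^T-\bm e_z\bm e_x^T$ be the generator of rotations about
$\bm e_y$. For a real number $\rho$ we split the flip term as
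\be
\bm S\cdot\bm g=\rho\,f\,K+\bm S\cdot\delta\bm g\,.
\label{eq:split}
\ee
We first take $\delta\bm g=0$, and then show when this holds.

Since $K$ is antisymmetric, $\Pi K\Pi=0$, and so $[\Pi,[\Pi,K]]=\{K,\Pi\}$. This gives the
pointwise identity
\be
UKU=\tfrac12\{K,U^2\}-\tfrac12[U,[U,K]]=\tfrac12\{K,\,U^2-D\,\Pi\}\,.
\label{eq:UKU}
\ee
Inserting it in \eqref{eq:master}, we obtain for any $f$, $h$, $u$ and $w$
\be
T=F+\frac\rho2\{K,F\}+T_D\,,\qquad
T_D=T_F-\frac\rho2\int\rmd^3\bm R\;D\,f\,\{K,\Pi\}\,.
\label{eq:general}
\ee
The integrand of $T_D$ is proportional to $w^2$. To first order, the other two terms equal
$\rme^{\rho K/2}F\rme^{\rho K/2}$. The rotation on the left acts on the outgoing deuteron and
cancels in $T^\dagger T$, as it did for the proton. The rotation on the right is observable,
because $F$ is not a multiple of the unit matrix. Leaving $T_D$ aside,
\be
T^\dagger T=F^\dagger F+\frac\rho2\,[F^\dagger F,K]\,,\qquad
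(T^\dagger T)_{xz}=\frac\rho2\left[(F^\dagger F)_{xx}-(F^\dagger F)_{zz}\right].
\label{eq:rot}
\ee
Summing over channels with a common $\rho$ gives $\vartheta=\rho/2$, which is
eq.~\eqref{eq:intro}. The argument does not require $F$ to be real.

\subsection{Single scattering}

By isospin symmetry, the proton and the neutron have the same gluon exchange amplitude $m$. Let
$Y$ be the rapidity for a nucleon carrying half of the deuteron momentum. Then
\be
G=m^{(1)}(Y+\ln2\alpha)\,\rme^{\rmi\Delta R_x/2}+m^{(2)}(Y+\ln(2-2\alpha))\,\rme^{-\rmi\Delta R_x/2}\,,
\ee
where the superscript labels the nucleon spin on which $m$ acts. Odd channels have $f=h=0$ and
enter $O$ only at second order. In an even channel
\be
f=2a\cos\frac{\Delta R_x}{2}\,,\qquad h=2\rmi\,\omega a\sin\frac{\Delta R_x}{2}\,,\qquad
\bm S\cdot\bm g=\rho fK\,,
\label{eq:single}
\ee
with $\rho$ and $\omega$ from \eqref{eq:rho}. Hence $\delta\bm g=0$ for any dependence of the
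SDPs on $\bm r$ and $\bm q$.

The averages over $\bm n$ are spherical Bessel functions $j_l$ of argument $\tau=\Delta R/2$:
\be
\begin{split}
&\langle\cos\tau n_x\rangle=j_0\,,\qquad
\langle n_x^2\cos\tau n_x\rangle=\tfrac13(j_0-2j_2)\,,\\
&\langle n_{y,z}^2\cos\tau n_x\rangle=\tau^{-1}\langle n_x\sin\tau n_x\rangle=\tfrac13(j_0+j_2)\,.
\end{split}
\ee
We define
\be
C_0=\int\rmd R\,(u^2+w^2)\,j_0\,,\qquad
C_2=\int\rmd R\left(\sqrt2\,uw-\frac{w^2}{2}\right)j_2\,,\qquad W=C_0+\frac{C_2}{2}\,.
\ee
Eq.~\eqref{eq:F} becomes $F=2a\,{\rm diag}(C_0+2C_2,\,C_0-C_2,\,C_0-C_2)$, so that
$\{K,F\}=4aWK$. The two parts of $T_D$ are
\be
\begin{split}
T_F&=-2aK\,\frac{\Delta}{2M}\,\frac34\int\rmd R\,w^2\left[(j_0-2j_2)-\omega(j_0+j_2)\right],\\
T_D-T_F&=-2aK\,\rho\,\frac34\int\rmd R\,w^2\,(2j_0-j_2)\,.
\end{split}
\ee
The full amplitude is therefore
\be
T=2a\begin{pmatrix}C_0+2C_2&0&\beta\\0&C_0-C_2&0\\-\beta&0&C_0-C_2\end{pmatrix},\qquad
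\beta=\frac{\Delta}{2M}\left(\kappa W-\Xi\right),
\label{eq:Tsingle}
\ee
where
\be
\Xi=\frac34\int\rmd R\,w^2\left[(1-\omega+2\kappa)\,j_0-(2+\omega+\kappa)\,j_2\right].
\label{eq:Xi}
\ee
It follows that ${\rm Re}\,(T^\dagger T)_{xz}=12|a|^2C_2\,{\rm Re}\,\beta$ and
$(T^\dagger T)_{xx}-(T^\dagger T)_{zz}=24|a|^2C_2W$. Since $\beta$ is linear in $\kappa$ and
$\omega$, the sum over channels replaces these by their averages
\be
\kappa=\frac{2M}{\Delta}\,\frac{{\rm Re}\sum a^*\tilde a}{\sum|a|^2}\,,\qquad
\omega=\frac12\,\frac{\partial}{\partial Y}\ln\sum|a|^2\,.
\label{eq:avg}
\ee
In this form the result also applies when signature phases are included in $a$ and $\tilde a$.
The exponent $\omega$ is fixed by the measured energy dependence of $\rmd\sigma/\rmd t$ on the
proton. We arrive at
\be
\boxed{\;\vartheta=\frac{\Delta}{4M}\left(\kappa-\frac{\Xi}{W}\right),\qquad
A_{xz}=-\frac{3\Delta}{2M}\,\frac{C_2\,(\kappa W-\Xi)}{C_0^2+2C_2^2}\;}
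\label{eq:main}
\ee
The first formula applies where $C_2W\neq0$, and the second needs no such restriction.

In contrast to \eqref{eq:DSA}, this result involves the flip ratio itself and needs no change
of polarization between the photon and the VM. It survives at $Q^2=0$, at $z=1/2$ and at
leading twist, where $\kappa=E_g/H_g$. Single scattering also gives $A_{yy}=A_{zz}$. The ratio
of the $\cos\phi$ and $\cos2\phi$ coefficients in \eqref{eq:xsec} is then $4\vartheta\cot\theta$,
so one azimuthal distribution at an oblique spin axis determines the tilt.

\subsection{Multiple scattering}

Rescattering changes the diagonal tensor asymmetries substantially once the deuteron form
factors have become small~\cite{FKMPSS}. The tilt is protected against it in the following sense.

Suppose that the ratio $\kappa$ is the same for all dipoles and all momentum transfers, so that
$\hat\calP=[1-\rmi\kappa\,\bm\sigma\cdot(\bm e_z\times\bm q)/2M]\,\calP$. In impact parameter
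space this is, to first order, the profile $\calP(\bm r,\bm b-\bm d)$, displaced by
$\bm d=\kappa\,\bm e_z\times\bm\sigma/2M$. It is the transverse shift which
Burkardt~\cite{Burkardt} associated with the GPD $E$. Let $\Gamma$ be \emph{any} function of
the two displaced nucleon positions, with no other spin dependence.

Between triplet states, both $\bm\sigma_1$ and $\bm\sigma_2$ act as $\bm S$. At first order the
two displacements are therefore equal, and they translate the pair as a whole. A translation
multiplies $G$ by
\be
1+\rmi\,\frac{\kappa}{2M}\,\bm q\cdot(\bm e_z\times\bm S)=1+\frac{\kappa\Delta}{2M}\,K\,.
\ee
Thus $\delta\bm g=0$ in every channel, with the common value $\rho=\kappa\Delta/2M$.
Eqs.~\eqref{eq:general} and \eqref{eq:rot} then hold to all orders in multiple scattering. They
continue to hold after linear or non-linear small-$x$ evolution, which commutes with
translations.

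For a general SDP the remainder can be written down when the dipole $S$-matrices of the two
nucleons multiply. In impact parameter space, write
$\hat\calP=\calP+\bm\sigma\cdot[(\kappa/2M)\,\bm e_z\times\bm\nabla_b\calP+\bm v]$, where
$\bm v(\bm r,\bm b)$ is the part of the SDP that is not a displacement. In an even channel,
choose $\kappa$ by \eqref{eq:rho} at the measured $\Delta$. The single scattering contribution
of $\bm v$ then vanishes, and
\be
\delta\bm g=-2N_c\int\rmd^2\bm r\,\calA\int\rmd^2\bm b\,\rme^{\rmi\bm q\cdot\bm b}
\left[\bm v\!\left(\bm r,\bm b-\tfrac12\bm R_\perp\right)
\calP\!\left(\bm r,\bm b+\tfrac12\bm R_\perp\right)+(\bm R_\perp\to-\bm R_\perp)\right].
\label{eq:rem}
\ee
This adds $\int\rmd^3\bm R\;U\,\bm S\cdot\delta\bm g\,U$ to \eqref{eq:general}. The correction
requires both double scattering and a dependence of the flip ratio on the dipole or on the
momentum transfer.

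\section{Estimate of the asymmetry}
\label{sec:est}

We use the single scattering result \eqref{eq:main}. The functions $C_0$ and $C_2$ also
determine the charge and quadrupole form factors of the deuteron,
\be
G_C=F_1^SC_0\,,\qquad \tfrac23\eta\,G_Q=F_1^SC_2\,,
\ee
where $\eta=\Delta^2/4M_d^2$, $M_d\simeq2M$ and $F_{1,2}^S=F_{1,2}^p+F_{1,2}^n$. The reduced
tensor polarization of elastic $ed$ scattering is
$\tilde t_{20}=-2\sqrt2\,C_2W/(C_0^2+2C_2^2)$~\cite{GG}. Hence
\be
A_{xz}=\frac{3}{\sqrt2}\,\tilde t_{20}(\Delta)\;\vartheta\,.
\ee
The measured $\tilde t_{20}$ comes close to its lower limit $-\sqrt2$ near
$\Delta=0.65$~GeV~\cite{GG}. At that point
\be
A_{xz}\simeq-0.52\left(\kappa-\Xi/W\right).
\ee

In the quark model of ref.~\cite{BD}, $|\calP_S+2\calP_S^\perp|/\calP\simeq2|\rho|$ reaches about
$0.15$ for $\Delta=1$--$2$~GeV. This corresponds to $|\kappa|\sim0.1$. If we take that value as
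a guide at $\Delta=0.65$~GeV, the SDP contributes about $5\%$ to $A_{xz}$. Its relative
contribution to the proton cross section at the same $\Delta$ is $\rho^2\simeq1.2\times10^{-3}$.

The term $\Xi$ has to be subtracted. At $\kappa=0$ the bracket in \eqref{eq:Xi} equals
$(1-\omega)(j_0-2j_2)-3\omega j_2$. We have $|j_0-2j_2|=3|\langle n_x^2\cos\tau n_x\rangle|\le1$
and $|j_2|<1/3$. For any wave function and any $\Delta$, therefore,
\be
|\Xi|_{\kappa=0}\le\tfrac34P_D\qquad(0\le\omega\le1)\,.
\ee
At small momentum transfer $W\to1$ and
\be
\frac{4M}{\Delta}\,\vartheta\;\to\;\left(1-\tfrac32P_D\right)\kappa-\tfrac34(1-\omega)P_D\,.
\label{eq:small}
\ee
For $J/\psi$ photoproduction $\omega\simeq0.2$~\cite{H1}. With $P_D=4$--$6\%$, the last term
lies between $-0.024$ and $-0.036$.

At larger $\Delta$ the form factor $W$ decreases, and $\Xi/W$ can be comparable to
$\kappa\sim0.1$. The part of $\Xi$ that does not depend on the Pomeron can be eliminated with
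electron scattering data. Appendix~\ref{app:checks} shows that
\be
\frac{4M}{\Delta}\,\vartheta=\left[\frac{G_M}{2G_C+\frac23\eta G_Q}-1\right]
+\frac{(\kappa-\kappa_S)\,C_S+\frac12\omega\,C_L}{W}\,,
\label{eq:calib}
\ee
where $G_M$ is the magnetic form factor of the deuteron, $\kappa_S=F_2^S/F_1^S$, and
\be
C_S=W-\frac34\int\rmd R\,w^2(2j_0-j_2)\,,\qquad C_L=\frac32\int\rmd R\,w^2(j_0+j_2)\,.
\label{eq:CSCL}
\ee
The square bracket and $\kappa_S$ are measured quantities. The remaining $w^2$ terms carry a
factor $\omega$ or $\kappa-\kappa_S$.

One correction beyond the eikonal limit is enhanced by $M/\Delta$. The struck nucleon loses a
fraction $x_P$ of its momentum, so that $\alpha$ drops by $x_P/4$ and $p_z$ by $Mx_P/2$. The
symmetry axis of $F$ then points along $(\Delta,0,-Mx_P)$, which for $Mx_P\ll\Delta$ gives
\be
\vartheta\to\vartheta-\frac{Mx_P}{\Delta}\,.
\ee
This shift is fixed by the kinematics. For $x_P=10^{-3}$ and $\Delta=0.65$~GeV it is less than
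a tenth of the tilt produced by $|\kappa|=0.1$.

\section{Summary and Discussion}
\label{sec:conc}

We have found an observable of exclusive VM production that is linear in the flip to non-flip
ratio of the Pomeron, at leading power in the energy and at leading twist. On a proton, a common
ratio only rotates the recoil spin. The double spin asymmetry of ref.~\cite{BD} can detect
departures from a common ratio, but not the ratio itself. On a deuteron, half of the rotation
acts before the quadrupole form factor and tilts the tensor analyzing power by $\rho/2$. The
signature is a $\cos\phi$ modulation of the coherent cross section for an oblique spin axis.

We have given the $D$-wave corrections to this relation in closed form. In single scattering,
eq.~\eqref{eq:main} holds for all harmonics of the dipole amplitudes and to all orders in
$r\Delta$. When the SDP is a displacement of the nucleon profile, multiple scattering affects
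the tilt only through the $w^2$ term $T_D$. A measurement would determine $E_g/H_g$ at small
$x$, including its sign.

The derivation treats the deuteron as two nucleons and stops at first order in $1/M$. We have
not included spin dependent couplings of the Pomeron to exchanged mesons or other non-nucleonic
components. Such couplings, higher relativistic orders and the remainder \eqref{eq:rem} are
expected to matter more as $\Delta$ grows, so the numbers of Sec.~\ref{sec:est} indicate the
size of the effect only. The measurement needs tensor polarized deuterons, which are a possible
extension of the EIC program, and rejection of deuteron breakup in a region where the coherent
cross section is small. We have not estimated event rates.

\appendix

\section{Light-front deuteron amplitude to first order in $1/M$}
\label{app:LF}

The transverse position of a light-front state is its center of plus momentum,
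$\bm B=\alpha\bm b_1+(1-\alpha)\bm b_2$. With $\bm R_\perp=\bm b_1-\bm b_2$, the midpoint of the
two nucleons lies at $\bm B+(\frac12-\alpha)\bm R_\perp$. The amplitude at momentum transfer
$\bm q$ is the Fourier transform with respect to the distance of the projectile from $\bm B$.
Before any expansion it is therefore
\be
T=\int\rmd\alpha\,\rmd^2\bm R_\perp\;\Psi^\dagger(\alpha,\bm R_\perp)\,
\rme^{\rmi(\frac12-\alpha)\bm q\cdot\bm R_\perp}\,G(\bm R_\perp,\alpha)\,\Psi(\alpha,\bm R_\perp)\,.
\label{eq:exact}
\ee
For scattering on nucleon 1 alone, the phases combine to
$\rme^{\rmi(1-\alpha)\bm q\cdot\bm R_\perp}$, which is the usual Drell-Yan overlap.

In momentum space the light-front wave function is related to the rest frame wave function
$\psi$ by~\cite{CCKP}
\be
\Psi(\alpha,\bm p_\perp)=\sqrt{\frac{\partial p_z}{\partial\alpha}}\;
\mathcal R_1(\alpha,\bm p_\perp)\,\mathcal R_2(1-\alpha,-\bm p_\perp)\,\psi(\bm p)\,,\qquad
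\alpha=\frac12+\frac{p_z}{M_0}\,,
\ee
where $M_0=2\sqrt{M^2+\bm p^2}$ and the Melosh rotation is
\be
\mathcal R(\alpha,\bm p_\perp)=\frac{M+\alpha M_0+\rmi\bm\sigma\cdot(\bm e_z\times\bm p_\perp)}
{\sqrt{(M+\alpha M_0)^2+\bm p_\perp^2}}\,.
\label{eq:melosh}
\ee
Up to relative corrections of order $1/M^2$, the Jacobian is constant and $2\alpha-1=p_z/M$. To
first order,
\be
\mathcal R_1\mathcal R_2=1+\frac{\rmi}{2M}(\bm\sigma_1-\bm\sigma_2)\cdot(\bm e_z\times\bm p_\perp)\,,
\qquad \rme^{\rmi(\frac12-\alpha)\bm q\cdot\bm R_\perp}=1-\frac{\rmi\,\Delta R_x\,p_z}{2M}\,.
\ee
The operator $\bm\sigma_1-\bm\sigma_2$ is odd under exchange of the two spins, so it has no
matrix elements between triplet states. At first order it multiplies only the spin independent
function $f$, and the Melosh rotations drop out. For the same reason $\bm\sigma_1$ and
$\bm\sigma_2$ in \eqref{eq:G} may be replaced by $\bm S=(\bm\sigma_1+\bm\sigma_2)/2$. There is no
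ordering ambiguity, since $p_z$ commutes with $\bm R_\perp$. A Fourier transformation from $p_z$
to $R_z$ now gives eq.~\eqref{eq:master}.

\section{Checks with the electromagnetic and gravitational form factors}
\label{app:checks}

Eq.~\eqref{eq:Tsingle} also applies to the current $J^+$, with $2a=F_1^S$, $\kappa=\kappa_S$ and
$\omega=0$. For this operator, $T$ can be found independently from Lorentz covariance. In the
Breit frame, with canonical spin states and to first order in $1/M_d$,
\be
J^0+J^z={\rm diag}\left(G_C+\tfrac43\eta G_Q,\;G_C-\tfrac23\eta G_Q,\;G_C-\tfrac23\eta G_Q\right)
+\frac{\Delta\,G_M}{2M_d}\,K\,.
\ee
Here $\eta G_Q$ counts as zeroth order, because $G_Q$ is of order $M_d^2$ times the quadrupole
moment. The spin-1 version of \eqref{eq:melosh} is $1+\rmi\bm S\cdot(\bm e_z\times\bm P)/M_d$, and
the deuteron momenta are $\bm P=\mp\bm q/2$. Passing to light-front helicities thus multiplies
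the current by $1-\Delta K/2M_d$ on each side. The coefficient of $K$ becomes
\be
F_1^S\,\beta=\frac{\Delta}{4M}\left(G_M-2G_C-\tfrac23\eta G_Q\right).
\label{eq:betaem}
\ee

On the other hand, eqs.~\eqref{eq:Xi} and \eqref{eq:CSCL} give the identity
\be
\kappa W-\Xi+W=(1+\kappa)\,C_S+\tfrac12(1+\omega)\,C_L\,.
\label{eq:ident}
\ee
We insert $\beta$ from \eqref{eq:Tsingle} into \eqref{eq:betaem}, and use
$2G_C+\frac23\eta G_Q=2F_1^SW$ together with \eqref{eq:ident} at $\omega=0$. The result is
\be
G_M=2\,(F_1^S+F_2^S)\,C_S+F_1^S\,C_L\,,\qquad
C_S=\int\rmd R\left[\left(u^2-\frac{w^2}{2}\right)j_0+\left(\frac{uw}{\sqrt2}+\frac{w^2}{2}\right)j_2\right].
\label{eq:GM}
\ee
This is the standard impulse approximation for the magnetic form factor~\cite{Jankus,GG}, for
all $\Delta$ and arbitrary $u$ and $w$. The agreement tests the sign and size of the Fermi motion
term as well as the identity \eqref{eq:UKU}. Subtracting \eqref{eq:ident} at
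$(\kappa_S,0)$ from \eqref{eq:ident} at $(\kappa,\omega)$ and dividing by $W$ yields
eq.~\eqref{eq:calib}.

The dependence on $\omega$ is tested by the component $T^{++}$ of the energy-momentum tensor. It
weights each nucleon with its momentum fraction, so $\omega=1$. The anomalous gravitomagnetic
moment of any particle vanishes~\cite{Teryaev,BHMS}. For the nucleon this means $\kappa=0$ at
$\Delta=0$. For the deuteron it requires $\beta/\Delta\to0$. Eq.~\eqref{eq:small} satisfies this
condition for every value of $P_D$.

\end{document}
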